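\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Id}{Id}
\newcommand{\jj}{\vee}
\newcommand{\mm}{\wedge}
\newcommand{\JJ}{\bigvee}
\newcommand{\MM}{\bigwedge}
\newcommand{\ci}{\subseteq}
\newcommand{\iso}{\cong}
\newcommand{\ltp}{\boxtimes}
\newcommand{\bp}{\mathbin{\square}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\vv}[1]{\langle#1\rangle}
\newcommand{\jz}{$\set{\jj,0}$}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
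\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title[Tensor products and intervals]
{Tensor products and intervals of congruence lattices of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A join-semilattice with zero is \emph{representable} if it is isomorphic to
$\Conc L$ for some lattice $L$. Using the box product, G.~Gr\"atzer and
F.~Wehrung showed that $\Conc A\otimes\Conc B$ is representable when the
lattices $A$ and $B$ have suitable bounds. We remove the assumption on the
bounds and prove the converse: \emph{the tensor product of two nonzero
semilattices is representable if and only if both factors are}.

This follows from a result on single lattices: \emph{every interval of the
congruence lattice of a lattice is the congruence lattice of a lattice with
zero, and of a bounded lattice if the top of the interval is compact in it}.
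Both results also hold within the class of lattices with permutable
congruences. Three problems of Gr\"atzer and Wehrung are thereby solved.

The main tool is an extension theorem. A lattice with additional isotone
operations can be extended to a lattice, with no additional operations, that
has the same congruences and in which every convex sublattice represents a
principal ideal of the congruence lattice.
\end{abstract}

\maketitle

\section{Introduction}

A \jz-semilattice is called \emph{representable} if it is isomorphic to the
semilattice $\Conc L$ of compact congruences of a lattice $L$. It is
\emph{$\set{0}$-representable} if $L$ can be chosen with zero, and
\emph{$\set{0,1}$-representable} if $L$ can be chosen bounded. Representable
semilattices are distributive. Conversely, A.~P. Huhn \cite{Huhn} proved that
distributive \jz-semilattices with at most $\aleph_1$ elements are
representable. F.~Wehrung \cite{CLP} found a nonrepresentable distributive
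\jz-semilattice, and P.~R\r{u}\v{z}i\v{c}ka \cite{Ruz} found one with
$\aleph_2$ elements. So the closure properties of the class of representable
semilattices are a real question.

In \cite{Box}, G.~Gr\"atzer and F.~Wehrung defined the lattice tensor product
$A\ltp B$ and established the isomorphism
\begin{equation}\label{E:iso}
  \Conc(A\ltp B)\iso\Conc A\otimes\Conc B.
\end{equation}
The lattice $A\ltp B$ exists exactly when $A$ and $B$ both have a zero, or
both have a unit, or one of them is bounded. Accordingly, the two main
theorems of \cite{Box} give the representability of $S\otimes T$ if $S$ and $T$
are both $\set{0}$-representable, or if one is $\set{0,1}$-representable and
the other is representable. The case of two arbitrary representable
semilattices was left open. Problem~2 of \cite{Box} asks whether representable
implies $\set{0}$-representable. Problems 3 and~4 ask this question, and the
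question on tensor products, for lattices with permutable congruences. See
also the surveys \cite{Survey,TW}; we know of no later solution.

We determine exactly when a tensor product is representable.

\begin{TA}
Let $S$ and $T$ be nonzero \jz-semilattices. Then $S\otimes T$ is
representable if and only if $S$ and $T$ are representable. In that case
$S\otimes T$ is $\set{0}$-representable, and it is $\set{0,1}$-representable
if it has a largest element.

These statements remain true if all the representing lattices are required to
have permutable congruences.
\end{TA}

Both directions depend on the next result. Applied to the whole congruence
lattice, it says that every representable semilattice is
$\set{0}$-representable, and is $\set{0,1}$-representable if it has a largest
element. Together, Theorems A and~B answer Problems 2, 3, and~4 of \cite{Box}
in the affirmative.

\begin{TB}
Let $L$ be a lattice and let $\alpha\leq\beta$ in $\Con L$. Then there is a
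lattice $C$ with zero such that $\Con C\iso[\alpha,\beta]$. If $\beta$ is a
compact element of $[\alpha,\beta]$, then $C$ can be chosen bounded. If $L$
has permutable congruences, then $C$ can, in addition, be chosen with
permutable congruences.
\end{TB}

We find $C$ as a convex sublattice of a congruence-preserving extension of
$L/\alpha$. The intermediate stages of the construction carry additional
operations, so it is natural to allow such operations from the start.

\begin{TC}
Let $L$ be a lattice and let $F$ be a family of isotone maps from $L$ to $L$.
Then $L$ is a sublattice of a lattice $K$ with the following properties:
\begin{enumerate}
\item Restriction is an isomorphism from $\Con K$ onto the congruence lattice
of the algebra $\vv{L;\jj,\mm,F}$.
\item For every convex sublattice $C$ of $K$, restriction is an isomorphism
from the interval $[0,\Theta_K(C)]$ of $\Con K$ onto $\Con C$.
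\item For every $o\in K$, every compact congruence of $K$ has the form
$\Theta_K(o,x)$ with $x\geq o$.
\item If $\vv{L;\jj,\mm,F}$ has permutable congruences, then so does $K$.
\end{enumerate}
\end{TC}

Theorem C has several precursors. G.~Gr\"atzer, M.~Greenberg, and
E.~T. Schmidt \cite{GGS,GS2} obtained (i), with $L$ convex in $K$, for a
bounded lattice equipped with isomorphisms or surjective homomorphisms between
intervals. Gr\"atzer and Schmidt \cite{Reg} iterated the Boolean triple
construction of \cite{M3} transfinitely to obtain regular
congruence-preserving extensions; (iii) is a one-sided form of regularity, and
we use an iteration of the same kind. M.~Goldstern \cite{Gold} proved that an
isotone map becomes a polynomial in a suitable extension of the lattice.
Lemma~\ref{L:link} below is a result of this type in which the congruences
and the location of the coefficients are controlled.

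Section~\ref{S:limits} shows that two natural strengthenings are false. The
isomorphism \eqref{E:iso} has no functorial analogue for all lattices, and
Theorem~C(i) fails for a single antitone operation.

Lattices are nonempty. For $C\ci K$, we denote by $\Theta_K(C)$ the least
congruence of $K$ that collapses $C$. We write $x\leq_\Theta y$ for
$x/\Theta\leq y/\Theta$. All polynomials are unary and may have coefficients.
We use the following standard form of Dilworth's description of congruences,
see \cite[Section III.1]{GLT}:
\begin{itemize}
\item[(D)] Let $R$ be a set of pairs $\vv{c,d}$, with $c\leq d$, in a lattice.
If $u\leq v$ are congruent modulo the congruence generated by $R$, then there
is a chain $u=z_0\leq\dots\leq z_n=v$ in which every pair $\vv{z_i,z_{i+1}}$
equals $\vv{p(c),p(d)}$, for some lattice polynomial $p$ and some
$\vv{c,d}\in R$.
\end{itemize}

\section{Isotone algebras; faithful extensions}

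\begin{definition}
An \emph{isotone algebra} $\bL$ is a lattice $L$ together with an indexed
family of isotone maps from $L$ to $L$, called its \emph{operations}. Its
congruences are the lattice congruences preserved by all the operations; they
form the lattice $\Con\bL$. A map between finite powers of $L$ is
\emph{compatible} if it preserves every congruence of $\bL$, acting
componentwise.
\end{definition}

Every polynomial of $\bL$ is isotone and compatible.

\begin{definition}
An isotone algebra $\bK$ is an \emph{extension} of $\bL$ if $L$ is a
sublattice of $K$ and every operation of $\bL$ is the restriction of the
operation of $\bK$ with the same index. (There may be further operations in
$\bK$.) The extension is \emph{faithful} if
\begin{enumerate}
\item restriction is a bijection, and hence an isomorphism, from $\Con\bK$
onto $\Con\bL$;
\item if $\bL$ has permutable congruences, then so does $\bK$.
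\end{enumerate}
\end{definition}

A faithful extension of a faithful extension is faithful. An expression for a
polynomial of $\bL$ defines a polynomial of every extension of $\bL$, which we
denote by the same letter.

\begin{lemma}\label{L:union}
Let $\bL_i$, $i\in I$, be a nonempty chain of isotone algebras, each a
faithful extension of the preceding ones. Then their union is a faithful
extension of every $\bL_i$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Con\bL_i$. For $j\geq i$, let $\alpha_j$ be its unique extension
to $\bL_j$. By uniqueness, $\alpha_k$ restricts to $\alpha_j$ for
$i\leq j\leq k$. So the union of the $\alpha_j$ is a congruence of the union,
and it is the only one that restricts to $\alpha$. Permutability passes to the
union because any three elements lie in some $L_j$ with $j\geq i$.
\end{proof}

All our one-step extensions are retracts of finite powers. The next lemma is a
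variant of the matrix power and retraction technique of R.~McKenzie
\cite{McK}.

\begin{lemma}\label{L:retract}
Let $\bL$ be an isotone algebra and let $n>0$. Let $r\colon L^n\to L^n$ be
isotone, compatible, and idempotent. Then $K=r(L^n)$, ordered componentwise, is
a lattice with
\[
  x\jj_K y=r(x\jj y),\qquad x\mm_K y=r(x\mm y).
\]
Let $h\colon L\to K$ be a compatible lattice homomorphism whose first
component is the identity map, and identify $x\in L$ with $h(x)$. Then $K$ is
the lattice of a faithful extension $\bK$ of $\bL$, in which
$\alpha\in\Con\bL$ extends to the relation $\alpha_K$ of componentwise
congruence modulo $\alpha$.
\end{lemma}

\begin{proof}
For $x,y\in K$, we have $r(x\jj y)\geq r(x)=x$ and $r(x\jj y)\geq y$. If
$z\in K$ is above $x$ and $y$, then $z=r(z)\geq r(x\jj y)$. This and its dual
give the formulas. Since $r$ is compatible, $\alpha_K$ is a lattice congruence
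of $K$. By the assumptions on $h$, it restricts to $\alpha$.

Let $\pi_0,\dots,\pi_{n-1}\colon K\to L$ be the projections. Extend every
operation $f$ of $\bL$ by $hf\pi_0$. As further operations, take the maps
$h\pi_i$ and the maps
\begin{equation}\label{E:ops}
  x\mapsto r(c_0,\dots,c_{i-1},\pi_0(x),c_{i+1},\dots,c_{n-1}),
\end{equation}
for all $i<n$ and all choices of the $c_j$ in $L$. These operations are
isotone and preserve every $\alpha_K$.

Let $\Theta\in\Con\bK$ and let $\alpha\in\Con\bL$ be its restriction. The
operations $h\pi_i$ show that $\Theta\leq\alpha_K$. Conversely, let
$x\equiv y\pmod{\alpha_K}$. Pass from $x$ to $y$ in $L^n$ by changing one
component at a time. By \eqref{E:ops}, the images under $r$ of consecutive
tuples are congruent modulo $\Theta$. Hence $x=r(x)\equiv r(y)=y\pmod\Theta$,
and $\Theta=\alpha_K$.

Finally, let $\alpha$ and $\beta$ permute, and let
$x\mathrel{\alpha_K}y\mathrel{\beta_K}z$. There is a tuple $w\in L^n$ with
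$x\mathrel{\beta}w\mathrel{\alpha}z$ componentwise. Then
$x\mathrel{\beta_K}r(w)\mathrel{\alpha_K}z$.
\end{proof}

\section{Three constructions}

In this section, $\bL$ is an isotone algebra. The first construction places a
principal congruence above a prescribed element.

\begin{lemma}\label{L:above}
Let $o\in L$ and let $u\leq v$ in $L$. There is a faithful extension $\bK$ of
$\bL$ with an element $o'\geq o$ such that
$\Theta_\bK(o,o')=\Theta_\bK(u,v)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:retract} to the identity map of $L^2$ and to
$h(x)=\vv{x,u}$. Put $o'=\vv{o,v}$. Then $\alpha_K$ identifies $h(o)$ and $o'$
if and only if $\alpha$ identifies $u$ and $v$.
\end{proof}

The second construction places a copy of $[p(a),p(b)]$ between $a$ and $b$.

\begin{lemma}\label{L:between}
Let $p$ be a polynomial of $\bL$ and let $a\leq b$ in $L$. There is a faithful
extension $\bK$ of $\bL$ with elements $s$, $t$ such that
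$a\leq s\leq t\leq b$ and $\Theta_\bK(s,t)=\Theta_\bK(p(a),p(b))$.
\end{lemma}

\begin{proof}
Put
\begin{align*}
  K&=\setm{\vv{x,z,y}\in L^3}{x\leq y\text{ and }p(x)\leq z\leq p(y)},\\
  r(x,z,y)&=\vv{x,\ (z\jj p(x))\mm p(x\jj y),\ x\jj y}.
\end{align*}
The map $r$ is isotone and compatible, it takes its values in $K$, and it
fixes $K$ pointwise. Put $h(x)=\vv{x,p(x),x}$. Since $r(x,z,x)=h(x)$ for all
$x,z\in L$, the formulas of Lemma~\ref{L:retract} show that $h$ preserves
joins and meets. So that lemma applies. The elements $s=\vv{a,p(a),b}$ and
$t=\vv{a,p(b),b}$ are as required.
\end{proof}

The third construction turns $p$ into a \emph{lattice} polynomial whose
coefficients lie in a prescribed interval.

\begin{lemma}\label{L:link}
Let $p$ be a polynomial of $\bL$ and let $a\leq b$ in $L$. There are a faithful
extension $\bK$ of $\bL$ and a lattice polynomial $P$, with coefficients in the
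interval $[a,b]$ of $K$, such that $P(x)=p(x)$ whenever $x$ and $p(x)$ belong
to the interval $[a,b]$ of $L$.
\end{lemma}

\begin{proof}
Let $V$ be the set of nonzero vectors of $\mathbb{F}_2^4$, with the standard
basis $e_1,\dots,e_4$ and the standard dot product. For $f\in L^V$, define
$f^\up,f^\dn\in L^V$ by
\[
  f^\up(w)=\JJ(\,f(v)\mid v\cdot w=1\,),\qquad
  f^\dn(v)=\MM(\,f(w)\mid v\cdot w=1\,).
\]
Then $f^\up\leq g$ if and only if $f\leq g^\dn$. Hence $f\mapsto f^{\up\dn}$ is
a closure operator, and $f^{\up\dn\up}=f^\up$. (This is a coordinate form of
the box closure of \cite{Box}; in dimension two it gives the Boolean triples
of \cite{M3}.) We modify it by means of $p$. Put
\[
  q(f)=p(f^\up(e_1))\mm f^\up(e_2)\mm f^\up(e_3).
\]
Let $f^+$ be obtained from $f$ by replacing the value $f(e_4)$ with
$f(e_4)\jj q(f)$, and put $r(f)=(f^+)^{\up\dn}$.

The map $r$ is isotone and compatible, and $f\leq r(f)$. For $i\leq3$, we have
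$e_4\cdot e_i=0$, and so $r(f)^\up(e_i)=(f^+)^\up(e_i)=f^\up(e_i)$. Therefore,
$q(r(f))=q(f)\leq r(f)(e_4)$, that is, $r(f)^+=r(f)$. It follows that $r$ is
idempotent. So $K=r(L^V)$ is a closure system in $L^V$. Its meets are computed
pointwise, and its finite joins are obtained by applying $r$ to pointwise
joins.

Let $\hat x$ be the constant function with value $x$. Then
$\hat x^\up=\hat x^\dn=\hat x$ and $q(\hat x)\leq x$, so $\hat x\in K$. Thus
$h(x)=\hat x$ is a lattice homomorphism into $K$, and Lemma~\ref{L:retract}
yields a faithful extension $\bK$.

For $v\in V$ and $x\in[a,b]$, let $x^v$ be the function with value $x$ at $v$
and value $a$ elsewhere. Then $(x^v)^\up(w)$ equals $x$ if $v\cdot w=1$, and
$a$ otherwise. For $v'\neq v$, there is a vector $w$ with $v'\cdot w=1$ and
$v\cdot w=0$; hence $(x^v)^{\up\dn}=x^v$. If $v\cdot e_2=0$ or $v\cdot e_3=0$,
then also $q(x^v)\leq a$, so that $x^v\in K$ and $\hat a\leq x^v\leq\hat b$.
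This applies to all the vectors $v$ used below.

We claim that the following equations hold in $K$, whenever $x$, $p(x)$, and
$y$ belong to $[a,b]$:
\begin{align}
  \hat x\mm b^{e_1}&=x^{e_1},\label{E:s1}\\
  (x^{e_1}\jj b^{e_2}\jj b^{e_3})\mm b^{e_4}&=p(x)^{e_4},\label{E:s2}\\
  (y^{e_4}\jj b^{e_i+e_4})\mm b^{e_i}&=y^{e_i}\qquad(i=1,2,3),\label{E:s3}\\
  y^{e_1}\jj y^{e_2}\jj y^{e_3}\jj y^{e_4}&=\hat y.\label{E:s4}
\end{align}
Equation \eqref{E:s1} is clear. In each of the other three, let $f$ be the
pointwise join of the functions that are joined on the left side.

In \eqref{E:s2}, we have $f^\up(e_1)=x$ and $f^\up(e_2)=f^\up(e_3)=b$, so
$q(f)=p(x)$. Hence
\[
  p(x)=f^+(e_4)\leq r(f)(e_4)\leq(f^+)^\up(e_4)=p(x).
\]
Since $r(f)\geq\hat a$, meeting with $b^{e_4}$ gives $p(x)^{e_4}$.

In \eqref{E:s3}, choose $j\in\set{2,3}$ different from $i$. Then
$q(f)\leq f^\up(e_j)=a$, so $r(f)=f^{\up\dn}$. Let $w\cdot e_i=1$. If
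$w\cdot e_4=1$, then $w\cdot(e_i+e_4)=0$ and $f^\up(w)=y$. If $w\cdot e_4=0$,
then $f^\up(w)=b$. The first case occurs for $w=e_i+e_4$. Hence
$r(f)(e_i)=y$, and \eqref{E:s3} follows.

In \eqref{E:s4}, we have $f^\up=\hat y$, so
$\hat y=f^{\up\dn}\leq r(f)\leq r(\hat y)=\hat y$.

Now define lattice polynomials over $K$ by
\begin{align*}
  Q(\mathsf x)&=\bigl((\mathsf x\mm b^{e_1})\jj b^{e_2}\jj b^{e_3}\bigr)
     \mm b^{e_4},\\
  P(\mathsf x)&=Q(\mathsf x)\jj
     \JJ_{i=1}^3\bigl((Q(\mathsf x)\jj b^{e_i+e_4})\mm b^{e_i}\bigr).
\end{align*}
By \eqref{E:s1}--\eqref{E:s4}, with $y=p(x)$, we obtain
$P(\hat x)=\widehat{p(x)}$.
\end{proof}

\section{Congruences of convex sublattices}

We now perform the three constructions in all possible ways.

\begin{proposition}\label{P:sat}
Every isotone algebra $\bL$ has a faithful extension $\bK$ such that the
following statements hold, for every polynomial $p$ of $\bK$ and all $a\leq b$
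in $K$:
\begin{itemize}
\item[(a)] If $c$, $d$, $p(c)$, and $p(d)$ belong to $[a,b]$, then every
congruence of the lattice $[a,b]$ that identifies $c$ and $d$ also identifies
$p(c)$ and $p(d)$.
\item[(b)] There are $s\leq t$ in $[a,b]$ with
$\Theta_\bK(s,t)=\Theta_\bK(p(a),p(b))$.
\item[(c)] For every $o\in K$, there is $o'\geq o$ with
$\Theta_\bK(o,o')=\Theta_\bK(a,b)$.
\end{itemize}
\end{proposition}

\begin{proof}
The conclusions of Lemmas \ref{L:above}--\ref{L:link}, once achieved, persist
in all further extensions, because congruences restrict to congruences. Put
$\bL_0=\bL$. Given $\bL_n$, well-order all the data in $\bL_n$ to which one of
the three lemmas applies. Treat them one after the other, each time applying
the lemma to the algebra constructed so far, and take unions at limit stages
and at the end. By Lemma~\ref{L:union}, this gives a faithful extension
$\bL_{n+1}$ of $\bL_n$, and the union $\bK$ of the $\bL_n$ is a faithful
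extension of $\bL$.

A polynomial of $\bK$ involves only finitely many operations and coefficients.
So all the data in (a), (b), or (c) occur in some $\bL_n$. Now (b) and (c)
follow from Lemmas \ref{L:between} and~\ref{L:above}. In (a),
Lemma~\ref{L:link} provides a polynomial $P$ of the lattice $[a,b]$ with
$P(c)=p(c)$ and $P(d)=p(d)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Proposition~\ref{P:sat} to $\bL=\vv{L;\jj,\mm,F}$. Let $p$ be an
operation of $\bK$ and let $c,d\in K$. Using (a) for an interval that contains
$c$, $d$, $p(c)$, and $p(d)$, we see that every lattice congruence of $K$ is
preserved by $p$. So $\Con K=\Con\bK$. Since $\bK$ is a faithful extension,
(i) and (iv) hold.

A compact congruence is a finite join of congruences $\Theta_K(a_i,b_i)$ with
$a_i\leq b_i$. By (c), these can be written as $\Theta_K(o,o_i)$ with
$o_i\geq o$. Their join is $\Theta_K(o,\JJ_i o_i)$, which proves (iii).

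To prove (ii), let $C$ be a convex sublattice of $K$. For $\Phi\in\Con C$, let
$\Phi^K\leq\Theta_K(C)$ be the congruence of $K$ generated by $\Phi$. It
suffices to show that the isotone maps $\Phi\mapsto\Phi^K$ and
$\Theta\mapsto\Theta|_C$ are mutually inverse.

Let $u\leq v$ in $C$ be congruent modulo $\Phi^K$. Take a chain
$z_0\leq\dots\leq z_n$ from $u$ to $v$ as in (D). It lies in $C$, and each of
its steps has the form $\vv{p(c),p(d)}$ with $\vv{c,d}\in\Phi$. These four
elements lie in an interval $[a,b]$ of $K$ with $a,b\in C$, and $[a,b]\ci C$.
By (a), the step is collapsed by $\Phi$. Hence $\Phi^K|_C=\Phi$.

Now let $\Theta\leq\Theta_K(C)$, and let $u\leq v$ in $K$ be congruent modulo
$\Theta$. By (D), there is a chain from $u$ to $v$ each of whose steps has the
form $\vv{p(a),p(b)}$ with $a\leq b$ in $C$. Such a step is collapsed by
$\Theta$. By (b), there are $s,t\in[a,b]\ci C$ with
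$\Theta_K(s,t)=\Theta_K(p(a),p(b))$. So $\vv{s,t}\in\Theta|_C$, and the step is
collapsed by $(\Theta|_C)^K$. Hence $(\Theta|_C)^K=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Replacing $L$ by $L/\alpha$, we may assume that $\alpha=0$. Let $K$ be given by
Theorem~C, with $F$ empty, and identify $\Con L$ with $\Con K$. Fix $o\in K$,
and put
\[
  C=\setm{x\in K}{x\geq o\text{ and }x\equiv o\pmod\beta}.
\]
This is a convex sublattice with least element $o$. By (iii),
$\Theta_K(C)=\beta$. By (ii), $\Con C\iso[0,\beta]$. If $\beta$ is compact in
$[0,\beta]$, then it is compact in $\Con K$, so $\beta=\Theta_K(o,x)$ for some
$x\geq o$. In this case we take $C=[o,x]$ instead.

Assume that $L$ has permutable congruences; then so does $K$. By (ii), any two
congruences of $C$ are restrictions of congruences $\Phi$ and $\Psi$ of $K$.
If $x\mathrel\Phi y\mathrel\Psi z$ in $C$, choose $w\in K$ with
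$x\mathrel\Psi w\mathrel\Phi z$. Then $w'=(w\jj(x\mm z))\mm(x\jj z)$ belongs to
$C$, and $x\mathrel\Psi w'\mathrel\Phi z$.
\end{proof}

\section{Lattice tensor products and permutable congruences}

Let $S$ and $T$ be \jz-semilattices. A \emph{bi-ideal} is a subset of
$S\times T$ all of whose horizontal and vertical sections are (nonempty)
ideals. The tensor product $S\otimes T$ is the semilattice of compact elements
of the algebraic lattice of bi-ideals, see \cite[Theorem 1]{Survey}. So we
may identify this lattice with the ideal lattice $\Id(S\otimes T)$.

Let $A$ and $B$ be lattices with zero. For $a\in A$ and $b\in B$, put
\begin{align*}
  a\bp b&=\setm{\vv{x,y}\in A\times B}{x\leq a\text{ or }y\leq b},\\
  a\ltp b&=(a\bp0)\cap(0\bp b).
\end{align*}
We need the following results of \cite{Box}, see Lemmas 3.8 and 4.5 and
Theorems 7.2 and 7.3 there.

\begin{theorem}[Gr\"atzer and Wehrung]\label{T:GW}
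Let $A\ltp B$ be the set of finite intersections of sets $c\bp d$ that are
contained in some $a\ltp b$. Under inclusion, $A\ltp B$ is a lattice with zero
whose meet is intersection. Each of its elements is a finite join of elements
$a\ltp b$, and
\[
  (a\ltp b)\cap(c\bp d)=((a\mm c)\ltp b)\jj(a\ltp(b\mm d)).
\]
There is an isomorphism from $\Conc A\otimes\Conc B$ onto $\Conc(A\ltp B)$
that, for $c\leq a$ and $d\leq b$, sends $\Theta_A(c,a)\otimes\Theta_B(d,b)$ to
$\Theta((c\ltp b)\jj(a\ltp d),\,a\ltp b)$.
\end{theorem}

Thus the congruences of $A\ltp B$ correspond to the bi-ideals of
$\Conc A\times\Conc B$. For $\alpha\in\Con A$ and $\beta\in\Con B$, let
$\alpha\odot\beta$ be the congruence that corresponds to
\[
  \setm{\vv{\xi,\eta}}{\xi=0\text{, or }\eta=0\text{, or }
     (\xi\leq\alpha\text{ and }\eta\leq\beta)}.
\]
The operation $\odot$ preserves finite joins in each variable, and it satisfies
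\begin{gather}
  (\alpha\odot\beta)\mm(\alpha'\odot\beta')=
     (\alpha\mm\alpha')\odot(\beta\mm\beta'),\label{E:meet}\\
  \Theta_A(c,a)\odot\Theta_B(d,b)=\Theta((c\ltp b)\jj(a\ltp d),\,a\ltp b)
     \quad(c\leq a,\ d\leq b).\label{E:pure}
\end{gather}

The next result is due to Wehrung. It is stated without proof in
\cite[Section~12]{Box} and in \cite{Survey}, so we supply one.

\begin{proposition}\label{P:perm}
If $A$ and $B$ are lattices with zero and with permutable congruences, then
$A\ltp B$ has permutable congruences.
\end{proposition}

\begin{proof}
Fix congruences $\Phi$ and $\Psi$ of $A\ltp B$. Write $H\preceq H'$ if
$H\leq_\Psi Z\leq_\Phi H'$ for some $Z$. We first prove the following
statement.

\smallskip
\emph{Let $c\leq a$ and $d\leq b$. If $M=(c\ltp b)\jj(a\ltp d)$ is congruent
to $a\ltp b$ modulo $\Phi\jj\Psi$, then $a\ltp b\preceq M$.}
\smallskip

Put $\alpha=\Theta_A(c,a)$ and $\beta=\Theta_B(d,b)$. By \eqref{E:pure} and
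compactness, $\alpha\odot\beta\leq\JJ_{k<n}\alpha_k\odot\beta_k$, where each
$\alpha_k\odot\beta_k$ is below $\Phi$ or below $\Psi$. The congruences $0$,
$\alpha$, $\alpha_0,\dots,\alpha_{n-1}$ generate a finite distributive
lattice. Let $\Gamma$ be the set of its join-irreducible elements below
$\alpha$. Define $\Delta$ in the same way for $\beta$.

For $\gamma\in\Gamma$ and $\delta\in\Delta$, there is $k$ with
$\gamma\leq\alpha_k$ and $\delta\leq\beta_k$. Indeed, suppose otherwise, and put
$\alpha'=\JJ(\,\alpha_k\mid\gamma\nleq\alpha_k\,)$ and
$\beta'=\JJ(\,\beta_k\mid\delta\nleq\beta_k\,)$. The bi-ideal
$\setm{\vv{\xi,\eta}}{\xi\leq\alpha'\text{ or }\eta\leq\beta'}$ contains the
bi-ideals of all the $\alpha_k\odot\beta_k$, so it contains
$\vv{\alpha,\beta}$. But $\gamma\nleq\alpha'$ and $\delta\nleq\beta'$ by
distributivity, a contradiction. Consequently, each $\gamma\odot\delta$ is
below $\Phi$ or below $\Psi$.

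For $X\ci\Gamma$, permutability in $A$ gives an element $a_X$ with
\[
  \Theta_A(c,a_X)\leq\JJ X,\qquad\Theta_A(a_X,a)\leq\JJ(\Gamma-X).
\]
Replacing it by $(a_X\jj c)\mm a$, we may assume that $a_X\in[c,a]$. Choose
$b_Y\in[d,b]$ similarly, for $Y\ci\Delta$. Call $\vv{X,Y}$ \emph{good} if
$\gamma\odot\delta\leq\Phi$ for all $\gamma\in X$ and $\delta\in Y$, and put
\[
  Z=M\jj\JJ(\,a_X\ltp b_Y\mid\vv{X,Y}\text{ is good}\,).
\]
For a good pair, \eqref{E:pure} shows that $a_X\ltp b_Y$ is congruent modulo
$\Phi$ to $(c\ltp b_Y)\jj(a_X\ltp d)\leq M$. Hence $Z\leq_\Phi M$.

Let $\Pi\geq\Psi$ be a meet-irreducible, hence meet-prime, congruence. By
\eqref{E:meet}, the pairs $\vv{\gamma,\delta}\in\Gamma\times\Delta$ with
$\gamma\odot\delta\nleq\Pi$ form a set of the form $X\times Y$, and
$\vv{X,Y}$ is good. Both $\Theta_A(a_X,a)\odot\beta$ and
$\alpha\odot\Theta_B(b_Y,b)$ are below $\Pi$. So, by \eqref{E:pure},
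\[
  a\ltp b\equiv(a_X\ltp b)\jj(a\ltp d)\quad\text{and}\quad
  a_X\ltp b\equiv(c\ltp b)\jj(a_X\ltp b_Y)\pmod\Pi.
\]
Thus $a\ltp b\leq_\Pi Z$. Since $\Psi$ is the intersection of all such $\Pi$,
we get $a\ltp b\leq_\Psi Z$, and the statement is proved.

Now let $H\equiv H'\pmod{\Phi\jj\Psi}$. Write $H'=\bigcap_i(c_i\bp d_i)$, and
let $a\ltp b\leq H$. The elements $M_i=(a\ltp b)\cap(c_i\bp d_i)$ lie between
$(a\ltp b)\mm H'$ and $a\ltp b$, so they are congruent to $a\ltp b$ modulo
$\Phi\jj\Psi$. By Theorem~\ref{T:GW} and the statement above,
$a\ltp b\preceq M_i$ for all $i$. Taking the meet of the witnesses, we get
$a\ltp b\preceq H'$. Since $H$ is a finite join of elements $a\ltp b$, taking
a join of witnesses gives an element $Z_1$ with
$H\leq_\Psi Z_1\leq_\Phi H'$. By symmetry, there is $Z_2$ with
$H'\leq_\Phi Z_2\leq_\Psi H$. The element $(Z_1\jj H')\mm(Z_2\jj H)$ is
congruent to $H$ modulo $\Psi$ and to $H'$ modulo $\Phi$.
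\end{proof}

\section{Tensor products of representable semilattices}

The converse part of Theorem A comes from an elementary observation.

\begin{lemma}\label{L:factor}
Let $S$ and $T$ be \jz-semilattices, with $T$ nonzero. Then $\Id S$ is
isomorphic to an interval of $\Id(S\otimes T)$.
\end{lemma}

\begin{proof}
Choose $t\neq0$ in $T$, and let $J'$ be the principal ideal generated by $t$.
By Zorn's Lemma, there is an ideal $J\ci J'$ maximal with respect to
$t\notin J$. Then $J'$ covers $J$ in $\Id T$. For $I\in\Id S$, the set
\[
  H_I=(S\times J)\cup(I\times J')\cup(\set{0}\times T)
\]
is a bi-ideal, and $I=\setm{s}{\vv{s,t}\in H_I}$. So $I\mapsto H_I$ is an order
embedding. Let $H$ be a bi-ideal with $H_{\set{0}}\ci H\ci H_S$. For $s\neq0$,
the ideal $\setm{y}{\vv{s,y}\in H}$ lies between $J$ and $J'$, so it equals one
of them. Therefore, $H=H_I$, where $I=\setm{s}{\vv{s,t}\in H}$.
\end{proof}

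\begin{proof}[Proof of Theorem A]
Let $S$ and $T$ be representable. By Theorem~B, there are lattices $A$ and $B$
with zero such that $S\iso\Conc A$ and $T\iso\Conc B$. By Theorem~\ref{T:GW},
the lattice $A\ltp B$, which has a zero, represents $S\otimes T$. If
$S\otimes T$ has a largest element, then another application of Theorem~B gives
a bounded representing lattice.

Conversely, let $S\otimes T\iso\Conc L$. By Lemma~\ref{L:factor}, $\Id S$ is
isomorphic to an interval of $\Con L$. By Theorem~B, $\Id S\iso\Con C$ for some
lattice $C$, whence $S\iso\Conc C$. The same argument applies to $T$.

By Theorem~B and Proposition~\ref{P:perm}, every step preserves permutability
of congruences.
\end{proof}

\section{Functors; antitone operations}\label{S:limits}

For lattices with zero, $\ltp$ is a bifunctor \cite[Section 6]{Box}. The
lattice constructed in Theorem~A depends on choices, and this cannot be
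avoided altogether. The proof below compares lattices of the form
$\mathbf2\times\mathbf2$ inside $M_3$, where $\mathbf2$ is the two-element
chain; P.~Gillibert \cite{Gil} uses such comparisons for another purpose.

\begin{proposition}
There is no bifunctor $T$ on the category of all lattices and lattice
homomorphisms such that $\Conc T(A,B)\iso\Conc A\otimes\Conc B$, naturally in
$A$ and $B$.
\end{proposition}

\begin{proof}
Suppose that $T$ exists, and let $\mathbf1$ be the one-element lattice. All the
lattices $T(A,\mathbf1)$ and $T(\mathbf1,B)$ have one element. Any $a\in A$ and
$b\in B$ induce a map $T(\mathbf1,\mathbf1)\to T(A,B)$. It factors through
$T(A,\mathbf1)$ and through $T(\mathbf1,B)$, so it depends on neither $a$ nor
$b$. Thus $T(A,B)$ has a distinguished element $*$, preserved by all induced
maps.

Put $G(B)=T(\mathbf2,B)$, so that $\Conc G(B)\iso\Conc B$ naturally. By
naturality, the kernel of $G(f)$ corresponds to the kernel of $f$. Hence $G$
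preserves embeddings, and the two projections of $\mathbf2\times\mathbf2$
induce maps that separate the points of $G(\mathbf2\times\mathbf2)$.

Dualizing the values of $T$ if necessary, we can choose $u>*$ in $G(\mathbf2)$.
For $a\leq b$ in $B$, let $u_{ab}\in G(B)$ be the image of $u$ under the map
induced by $0\mapsto a$, $1\mapsto b$. Then $u_{ab}=*$ if and only if $a=b$. If
$x$ and $y$ are the atoms of $\mathbf2\times\mathbf2$, then
\[
  u_{0x}=u_{y1}\quad\text{and}\quad u_{0x}\mm u_{x1}=*,
\]
as we see by applying the two projections. These equations therefore hold in
$G(M_3)$ for any two distinct atoms of $M_3$. If $x$, $y$, $z$ are the three
atoms, then $u_{0x}=u_{y1}=u_{0z}=u_{x1}$. So $u_{0x}=*$, a contradiction.
\end{proof}

Next we show that isotonicity is needed in Theorem C. The use of free sets
follows a familiar pattern, see \cite{PTW,GiWe}.

\begin{proposition}\label{P:anti}
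There is a bounded lattice $L$ with an antitone map $f\colon L\to L$ such that,
for no lattice $K$ containing $L$ as a sublattice, restriction is a bijection
from $\Con K$ onto $\Con\vv{L;\jj,\mm,f}$.
\end{proposition}

\begin{proof}
Let $t_1$, $t_2$, $t_3$ be the atoms of $M_3$. Let $D$ be the product of the
chain $0<m<1$ with $M_3$, equipped with the antitone map
\[
  f(0,t)=\vv{0,1},\qquad f(m,t)=\vv{0,t_3},\qquad f(1,t)=\vv{0,0}
\]
and with the constants $a=\vv{0,0}$, $b=\vv{1,0}$, $v=\vv{0,1}$, and
$e=\vv{1,1}$. The constants form a subalgebra $D_0$. For $i=1,2$, the
subalgebra $D_i=\set{0,m,1}\times\set{0,t_i,t_3,1}$ contains
$d_i=\vv{m,t_i}$, and it has two retractions onto $D_0$ that together separate
its points. The first is given by $m\mapsto0$, $t_i\mapsto0$, $t_3\mapsto1$,
and sends $d_i$ to $a$. The second is given by $m\mapsto1$, $t_i\mapsto1$,
$t_3\mapsto0$, and sends $d_i$ to $e$.

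Let $L$ be the free algebra on generators $y_\xi$, $\xi<\omega_1$, in the
variety generated by $D$. It is bounded, and $f$ is antitone on $L$. Put
$x_\xi=y_\xi\mm b$ and $w_\xi=y_\xi\mm v$. Suppose that $K$ exists. For
$\sigma\colon\omega_1\to D$, let $\theta_\sigma\in\Con K$ extend the kernel of
the homomorphism $y_\xi\mapsto\sigma(\xi)$. We say that an equation or
inequality between elements of $K$ \emph{holds at $\sigma$} if it holds modulo
$\theta_\sigma$. Principal congruences of $K$ correspond to finitely generated
congruences of the algebra $L$. So every such relation holds at $\sigma$ if and
only if $\sigma$ satisfies a certain finite system of equations in $D$; we call
the finite set of indices occurring in the system its \emph{support}.

Let $\sigma_0$ be constant with value $a$, and let $\tau_\xi$ have value $e$ at
$\xi$ and $a$ elsewhere. The two retractions give the following principle:
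\begin{itemize}
\item[($*$)] Assume that $\sigma(\xi)\in\set{d_1,d_2}$ and that $\sigma$ has
value $a$ at all other indices in the support of a relation. Then the relation
holds at $\sigma$ if and only if it holds at $\sigma_0$ and at $\tau_\xi$.
\end{itemize}

Since $f(a)=v$ and $f(b)=a$, we have $\Theta_K(a,v)\leq\Theta_K(a,b)$. Apply
(D), and take the first step of the chain that is not collapsed by
$\theta_{\sigma_0}$. We obtain a lattice polynomial $P$ such that $u=P(a)$ and
$u'=P(b)$ belong to $[a,v]$, while, at $\sigma_0$, the relation $u=a$ holds and
the relation $u'=a$ fails. Let $U$ be the union of the supports of these two
relations. Let $U_\xi$ be the union of the supports of the relations
\[
  w_\xi\mm u'\leq P(x_\xi),\qquad P(x_\xi)\leq w_\xi\jj u,\qquad
  w_\xi\mm u'=a.
\]
The first two of them hold at $\sigma_0$, where $x_\xi=w_\xi=a$, and at
$\tau_\xi$, where $x_\xi=b$ and $w_\xi=v$.

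Take a countably infinite set $X\ci\omega_1-U$, an index $\eta$ outside
$X\cup U\cup\bigcup_{\xi\in X}U_\xi$, and an index $\xi\in X-U_\eta$. Let
$\sigma$ have value $d_1$ at $\xi$, value $d_2$ at $\eta$, and value $a$
elsewhere. At $\sigma$, we have $u=a$, $x_\xi=x_\eta$, and $w_\xi\mm w_\eta=a$.
By ($*$), we also have
\[
  w_\xi\mm u'\leq P(x_\xi)=P(x_\eta)\leq w_\eta\jj u=w_\eta
\]
at $\sigma$. So $w_\xi\mm u'=a$ holds at $\sigma$. By ($*$), it holds at
$\tau_\xi$, where it says that $u'=a$. Since $\xi\notin U$, the relation $u'=a$
holds at $\sigma_0$, a contradiction.
\end{proof}

\section{Discussion}

By Theorems A and B, the class of representable semilattices is closed under
tensor products, under taking factors of nonzero tensor products, and under
taking ideals. The $\set{0,1}$-representable semilattices are closed under
iterated (infinite) tensor products \cite{Survey}. By Theorem~B, this closure
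property holds for all representable semilattices with a largest element.

Theorem C applies to isotone operations of any finite arity, since these can
be replaced by their unary translations. For instance, the congruence lattice
of any lattice-ordered group, and of any Boolean algebra with isotone
operators, is the congruence lattice of a lattice with zero and with
permutable congruences. For groups, use the maps $x\mapsto gxh$. For Boolean
algebras, lattice congruences already preserve complementation. The use of
closure operators on Boolean algebras to obtain congruence lattices of lattices
goes back to E.~T. Schmidt \cite{Sch}.

Theorem B concerns the congruence lattice up to isomorphism. The lattice $C$
need not contain $L$. For example, no congruence-preserving extension of the
chain of integers has a zero, since a single compact congruence would then
collapse all the negative integers. Nor does our construction stay in the
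variety generated by $L$. Representations inside a prescribed variety are
subject to strong restrictions, see \cite{Gil}.

\section{Open problems}

Proposition~\ref{P:anti} rules out an extension, but not an abstract
isomorphism of congruence lattices. We have not been able to decide the
following.

\begin{problem}
Is the congruence lattice of every algebra with a lattice reduct isomorphic to
the congruence lattice of a lattice?
\end{problem}

The constructions of Section 3 are not designed to preserve lattice
identities.

\begin{problem}
For which varieties $\mathbf V$ of lattices is the congruence lattice of every
member of $\mathbf V$ isomorphic to the congruence lattice of a member of
$\mathbf V$ with zero? Is the variety of modular lattices one of them?
\end{problem}

\end{document}
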